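\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Hb}{\mathrm{H}^{\bullet}}

\begin{document}

\title{Bimodules and Block Varieties of Finite Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sobaje's theorem that the variety of a block of a finite group scheme is the support variety of the block under the adjoint action, and also of one indecomposable summand. A composition series of the block as a bimodule takes the place of the cohomological part of the original argument. We also shorten the proof of his theorem on flat maps to unipotent group algebras.
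\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a block of the group algebra $kG$ of a finite group scheme $G$ over $k$. The support varieties of the $B$-modules fill out a variety $V_G(\mathcal{B})$, whose size reflects how complicated these modules can be. For instance, R. Farnsteiner showed in \cite{Far2} that $B$ is wild once this variety has dimension at least three.

In \cite[2.5]{So}, P. Sobaje proved that $V_G(\mathcal{B})$ is the support variety of $B$ under the adjoint action, that it is already the support variety of one indecomposable summand of $B$, and hence, by a theorem of J. Carlson \cite{Car}, that its projectivization is connected. His proof, the only one we know of, passes through the cohomology algebra $\Hb(G,B)$. He identifies $V_G(B)$ with the relative variety $V_G(k,B)$, bounds the latter from below using maps of cohomology algebras, and bounds it from above by showing that classes coming from the radical of $B$ are nilpotent for the cup product. A separate splitting argument then produces the indecomposable summand.

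In this paper we show that the algebra $\Hb(G,B)$, the relative variety and the nilpotence argument can all be removed. After fixing notation in the first section, we prove the full statement in Section 2 as Theorem \ref{main}. The upper bound is read off from a composition series of $B$ as a bimodule, whose factors are $S\otimes T^*$ with $S$ and $T$ simple $B$-modules. The splitting argument, which we keep from \cite{So} and reprove from a single identity, supplies both the lower bound and the summand. Neither step involves cohomology, and the equalities of varieties follow from them by three formal properties of supports.

In Section 3 we turn to the other principal result of \cite{So}: for unipotent $G$, each flat map $k[t]/(t^p)\to kG$ is equivalent to a $p$-point in the sense of E. Friedlander and J. Pevtsova \cite[4.7]{So}. Like Sobaje, we use the module coinduced along the flat map together with the tensor product property. (For $\pi$-points, these are the point modules studied later in \cite{BIKP}.) Where he compares kernels of maps in cohomology, we observe that the dual of this module is indecomposable of complexity one, so that Carlson's theorem applies a second time. The argument, given in Theorem \ref{flat}, works for any local principal block. It therefore also yields the homeomorphism of \cite[4.9]{So}, with no need for the structure theorem \cite[3.4]{So}.

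\section{Notation and Background}

Modules are finite dimensional, and tensor products are taken over $k$. The Hopf algebra $kG$ has counit $\epsilon$, antipode $s$, and comultiplication $x\mapsto\sum x_{(1)}\otimes x_{(2)}$. An element $v$ of a $kG$-module is \textit{fixed} if $x.v=\epsilon(x)v$ for all $x\in kG$.

We write $\Hb(G,k)$ for the cohomology ring of $G$ if $p=2$, and for its even part otherwise. For a $kG$-module $X$, let $I_G(X)$ be the kernel of the algebra map
$$\Hb(G,k)\rightarrow\Ext^*_{kG}(X,X),\qquad \zeta\mapsto\zeta\otimes X.$$
The support variety $V_G(X)$ is the set of maximal ideals containing $I_G(X)$. The three formal properties that we need are:

\begin{enumerate}
\item[(V1)] $V_G(X)\subseteq V_G(Y)$ if $X$ is a direct summand of $Y$.
\item[(V2)] $V_G(X\otimes Y)\subseteq V_G(X)$.
\item[(V3)] $V_G(X)\subseteq V_G(Y)\cup V_G(X/Y)$ if $Y$ is a submodule of $X$.
\end{enumerate}

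\noindent The first holds because $\zeta\otimes-$ respects direct sums, and the second because $\zeta\otimes(X\otimes Y)=(\zeta\otimes X)\otimes Y$. For the third, $I_G(Y)$ annihilates $\Ext^*_{kG}(X,Y)$ and $I_G(X/Y)$ annihilates $\Ext^*_{kG}(X,X/Y)$, so their product annihilates $\Ext^*_{kG}(X,X)$.

\bigskip
As in \cite{So}, connectedness will come from the following theorem. Carlson proved it for finite groups. The version in \cite{BPW} is for finite tensor categories with finitely generated cohomology, and so covers finite group schemes by \cite[1.1]{FS}. The empty space counts as connected.

\begin{thm}\label{carlson}\textup{(\cite{Car}, \cite[\S 6]{BPW})}
If $X$ is an indecomposable $kG$-module, then $\Proj V_G(X)$ is connected.
\end{thm}

\section{The Variety of a Block}

Fix a block $B$ of $kG$ with identity element $e$, and let $V_G(\mathcal{B})$ be the union of the varieties $V_G(N)$ over all $B$-modules $N$. By (V3) it suffices to take $N$ simple, so this set is closed.

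Every $B$-bimodule is a $kG$-bimodule through the projection $kG\to B$, and hence a $kG$-module under the \textit{adjoint action}
$$x.b=\sum x_{(1)}\,b\,s(x_{(2)}).$$
In this section $B$ is a $kG$-module in this way. We begin with two lemmas, one for each bound.

\begin{lemma}\label{upper}
The $kG$-module $B$ has a filtration whose factors have the form $S\otimes T^*$, with $S$ and $T$ simple $B$-modules.
\end{lemma}

\begin{proof}
Take a composition series of $B$ as a bimodule. Its terms are stable under the adjoint action. As $k$ is algebraically closed, $B\otimes B^{op}$ modulo its radical is the product of the matrix algebras $\End_k(S)\otimes\End_k(T)^{op}$, so each factor is one of the bimodules $\Hom_k(T,S)$. The adjoint action on $\Hom_k(T,S)$ is the usual action of $kG$, for which it is isomorphic to $S\otimes T^*$.
\end{proof}

The second lemma is the splitting found in the proof of \cite[2.5(2)]{So}.

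\begin{lemma}\label{lower}
The $kG$-module $B$ has an indecomposable summand $M$ such that every $B$-module $N$ is a direct summand of $M\otimes N$.
\end{lemma}

\begin{proof}
For $x\in kG$ and $b\in B$, the antipode axiom gives
\begin{equation}\label{identity}
\sum (x_{(1)}.b)\,x_{(2)}=\sum x_{(1)}\,b\,s(x_{(2)})\,x_{(3)}=xb.
\end{equation}
Decompose $B$ into indecomposable $kG$-modules. Since $e$ is fixed, its components are fixed, and hence central by (\ref{identity}). The center of a block is a local ring, so one of these components, say $z$, is a unit of $B$. Let $M$ be the summand containing $z$, and consider
$$N\xrightarrow{\ n\,\mapsto\, z\otimes n\ }M\otimes N\xrightarrow{\ m\otimes n\,\mapsto\, mn\ }N.$$
The first map is $kG$-linear because $z$ is fixed, and the second is $kG$-linear by (\ref{identity}). Their composite is multiplication by $z$, which is bijective.
\end{proof}

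\begin{thm}\label{main}
For every block $B$ of $kG$, there is an indecomposable summand $M$ of the adjoint module $B$ such that
$$V_G(\mathcal{B})=V_G(M)=V_G(B).$$
Consequently $\Proj V_G(\mathcal{B})$ is connected.
\end{thm}

\begin{proof}
Take $M$ as in Lemma \ref{lower}. For each $B$-module $N$, (V1) and (V2) give $V_G(N)\subseteq V_G(M\otimes N)\subseteq V_G(M)$. This is the first inclusion in
$$V_G(\mathcal{B})\subseteq V_G(M)\subseteq V_G(B)\subseteq\bigcup_{S,T}V_G(S\otimes T^*)\subseteq V_G(\mathcal{B}),$$
where $S$ and $T$ run over the simple $B$-modules. The second is (V1), the third is Lemma \ref{upper} with (V3), and the fourth is (V2). All of these sets are therefore equal, and Theorem \ref{carlson} applied to $M$ gives connectedness.
\end{proof}

\begin{remark}
The proof of the two equalities uses neither cocommutativity nor finite generation of cohomology. In particular, (V2) is applied only to the left tensor factor. The equalities thus hold for the blocks of any finite dimensional Hopf algebra over an algebraically closed field. For reduced enveloping algebras there is an earlier analogue of $V_G(\mathcal{B})=V_G(B)$, due to A. Premet (see \cite[2.6]{So}).
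\end{remark}

\section{Flat-Points and $p$-points}

Put $A=k[t]/(t^p)$. An algebra map $\alpha:A\to R$ is \textit{flat} if it makes $R$ a projective left $A$-module. Two flat maps $\alpha,\beta:A\to R$ are \textit{equivalent} if the restrictions $\alpha^*(N)$ and $\beta^*(N)$ are projective for the same $R$-modules $N$. A \textit{$p$-point} of $G$ is a flat map $A\to kG$ which factors through the group algebra of a unipotent abelian subgroup scheme. The classes of $p$-points form a space $P(G)$, whose closed sets are the sets
$$P(G)_X=\{[\beta]\mid \beta^*(X)\text{ is not projective}\}$$
for $kG$-modules $X$. We use the following standard results.

\begin{enumerate}
\item[(P1)] There is a homeomorphism $P(G)\cong\Proj V_G(k)$ which takes each $P(G)_X$ onto $\Proj V_G(X)$ \cite[4.11]{FP}.
\item[(P2)] $X\otimes Y$ is projective if and only if $P(G)_X\cap P(G)_Y=\emptyset$ \cite[5.6]{FP}.
\item[(P3)] The dimension of $V_G(X)$ is the complexity of $X$, that is, the rate of growth of its minimal projective resolution \cite[4.1]{BPW}.
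\end{enumerate}

Let $B_0$ be the principal block of $kG$, and assume for the rest of the paper that $k$ is its only simple module. This holds when $G$ is unipotent, in which case $B_0=kG$. The $B_0$-modules are then the $kG$-modules whose composition factors are all trivial, so they are closed under duals and tensor products. Over $B_0$, as over $A$, a module $X$ is projective exactly when $\Ext^1(X,k)=0$.

\begin{thm}\label{flat}
For each flat map $\alpha:A\to B_0$ there is a $p$-point $\beta$ of $G$ such that $\alpha^*(N)$ and $\beta^*(N)$ are projective for the same $B_0$-modules $N$. In particular, when $G$ is unipotent, each equivalence class of flat maps $A\to kG$ contains a $p$-point.
\end{thm}

\begin{proof}
Let $L$ be the dual of the $B_0$-module $\Hom_A(B_0,k)$ coinduced along $\alpha$. Since $\alpha$ is flat, the Eckmann--Shapiro lemma applies, and for every $B_0$-module $N$ and $n\ge0$ we have
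\begin{equation}\label{shapiro}
\Ext^n_{kG}(N\otimes L,k)\cong\Ext^n_{kG}(N,L^*)\cong\Ext^n_A(\alpha^*(N),k).
\end{equation}

For $N=k$ the right side is one-dimensional in every degree. Thus each term of the minimal projective resolution of $L$ is the projective cover of $k$, so $L$ is indecomposable of complexity one. By (P3) and Theorem \ref{carlson}, $\Proj V_G(L)$ is a connected variety of dimension zero, that is, a single point. By (P1), $P(G)_L=\{[\beta]\}$ for some $p$-point $\beta$.

Now (\ref{shapiro}) with $n=1$, followed by (P2), gives
\[
\alpha^*(N)\text{ projective}\iff N\otimes L\text{ projective}\iff\beta^*(N)\text{ projective}.\qedhere
\]
\end{proof}

Let $F(B_0)$ be the space of flat-points of $B_0$, as in \cite{Far1} and \cite[4.1]{So}. Because $\alpha^*(k)$ is never projective, it consists of all classes of flat maps $\alpha:A\to B_0$. It carries the coarsest topology in which the sets $F(B_0)_N=\{[\alpha]\mid\alpha^*(N)\text{ is not projective}\}$ are closed for all $B_0$-modules $N$.

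\begin{cor}
Composition with the projection $kG\to B_0$ is a homeomorphism $P(G)\to F(B_0)$.
\end{cor}

\begin{proof}
The map is well defined because $B_0$ is a summand of the left regular module, and it is onto by Theorem \ref{flat}. The preimage of $F(B_0)_N$ is $P(G)_N$, so it is continuous. It will be injective and closed provided that every $P(G)_X$ equals $P(G)_N$ for some $B_0$-module $N$.

Let $N$ be the $B_0$-component of $\End_k(X)\cong X\otimes X^*$. It contains the fixed element $\mathrm{id}_X$, and $v\mapsto\mathrm{id}_X\otimes v$ splits the evaluation map $N\otimes X\to X$. By (V1) and (V2),
$$V_G(X)\subseteq V_G(N)\subseteq V_G(X\otimes X^*)\subseteq V_G(X),$$
and (P1) gives $P(G)_X=P(G)_N$.
\end{proof}

\end{document}
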